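\documentclass[aps,pra,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf\underline{#1}}\ }

\begin{document}

\title{{\bf \Large The maximal Bell-CHSH violation of an arbitrary pure state}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The largest value of the Bell-CHSH correlator is determined for every pure bipartite state, in finite or infinite dimension and over all two-outcome measurements. It is reached by pairing consecutive Schmidt vectors, as conjectured by Liang and Doherty in 2006. Applications to higher spins, to squeezed states and to collective measurements on several copies are worked out.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Intr}

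The Bell-CHSH inequality \cite{Bell64,CHSH69} is the simplest test that separates Quantum Mechanics from local hidden variable theories. Two general facts are known about it. Every entangled pure state exceeds the classical value $2$ \cite{Gisin,GP}, and no state exceeds Tsirelson's value $2\sqrt2$ \cite{TSI}. It is natural to ask where, between these two numbers, a given state lies.

For two spins $1/2$ the answer is known \cite{Gisin,HHH}. In higher dimension one usually follows Gisin and Peres \cite{GP}: the basis states are grouped in pairs, and each pair is treated as a spin $1/2$. The lectures of Guimaraes, Roditi and Sorella \cite{GRS} apply this pairing mechanism to spin $j$ singlets and to coherent and squeezed states. Such computations give lower bounds, since Bell operators that mix different pairs might do better.

The best lower bound of this kind is due to Liang and Doherty \cite{LD}, who ordered the Schmidt coefficients and optimized each pair separately. On the basis of numerical searches in dimensions $3$ to $10$, they conjectured that their value is the true maximum. Their semidefinite upper bounds \cite{LD,LD2} leave a gap already for two qutrits. For the two-mode squeezed state, the pseudospin operators of Chen, Pan, Hou and Zhang \cite{Chen} were shown by Gour, Khanna, Mann and Revzen \cite{Gour} to be optimal within a class of spin algebras containing the parity. Other work bounds the Bell violations of a pure state through its Schmidt coefficients or its concurrence \cite{LN,LKH}, or treats qubit-qutrit systems \cite{CH}. To the best of our knowledge, the conjecture has remained open.

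The aim of this paper is to prove it, for all pure states and in all dimensions. The result is stated in Section \ref{Pair}. The proof, given in Sections \ref{Chain}--\ref{Proof}, has two ingredients. The first is that an optimal observable can be deformed continuously into its opposite without losing optimality. The second is a sharpened form of Tsirelson's bound. Examples follow in Sections \ref{Spin}--\ref{Copies}. Apart from textbook analysis, the proof uses only the matrix Fej\'er-Riesz theorem, recalled in Appendix \ref{AppA}.

\section{Pure states and the pairing mechanism}\label{Pair}

Let Alice and Bob share a normalized pure state, written in its Schmidt form
\begin{equation}
|\psi\rangle=\sum_{i=1}^{d}\sqrt{p_i}\;|i\rangle_A\otimes|i\rangle_B\;,\qquad p_1\ge p_2\ge\dots>0\;. \label{schmidt}
\end{equation}
The Schmidt rank $d$ may be infinite. When it is finite we set $p_i=0$ for $i>d$.

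By an {\it observable} we mean a Hermitian operator of norm at most one. This covers all measurements with outcomes $\pm1$, including non-projective ones and those that use local ancillas. An observable whose square is the identity is called {\it dichotomic}. We write
\begin{equation}
{\cal C}=(A+A')\otimes B+(A-A')\otimes B'\;,\qquad
\langle{\cal C}\rangle_{max}=\sup_{A,A',B,B'}|\langle\psi|\,{\cal C}\,|\psi\rangle|\;, \label{cop}
\end{equation}
where the supremum runs over all observables of Alice and Bob.

\head{Theorem} {\it For every state \eqref{schmidt},
\begin{equation}
\langle{\cal C}\rangle_{max}={\cal B}(p)\equiv 2\sum_{n\ge1}\sqrt{(p_{2n-1}+p_{2n})^2+4\,p_{2n-1}\,p_{2n}}\;, \label{main}
\end{equation}
and the supremum is attained by dichotomic observables.}
\medskip

Let us first recall how this value is reached \cite{LD}. On the pair $(|2n-1\rangle,|2n\rangle)$ take
\begin{equation}
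A=\cos\theta_n\,\sigma_z+\sin\theta_n\,\sigma_x\;,\qquad A'=\cos\theta_n\,\sigma_z-\sin\theta_n\,\sigma_x\;,\qquad B=\sigma_z\;,\qquad B'=\sigma_x\;. \label{ops}
\end{equation}
This pair contributes $2(p_{2n-1}+p_{2n})\cos\theta_n+4\sqrt{p_{2n-1}p_{2n}}\,\sin\theta_n$ to the correlator. The choice
\begin{equation}
\tan\theta_n=\frac{2\sqrt{p_{2n-1}p_{2n}}}{p_{2n-1}+p_{2n}} \label{angles}
\end{equation}
gives the $n$-th term of \eqref{main}. On the orthogonal complement of all the pairs, let the four operators be the identity. For odd $d$, the unpaired vector then contributes $2p_d$, which is the last term of \eqref{main}.

What has to be proved is that no other choice gives more.

\section{The Bell-CHSH correlator as a closed chain}\label{Chain}

Until the last paragraph of Section \ref{Proof}, the rank $d$ is finite. The normalization of the state will play no role. Compressing the observables to the span of the Schmidt vectors, we may take them to be $d\times d$ matrices. Introduce
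\begin{equation}
D={\rm diag}(\sqrt{p_1},\dots,\sqrt{p_d})\;,\qquad \rho=D^2\;,
\end{equation}
so that $\langle\psi|A\otimes B|\psi\rangle=\Tr(ADB^TD)$.

We call {\it chain} a sequence of observables $X=(X_k)_{k\in\mathbb Z}$ with $X_{k+4}=-X_k$. With the identification $(X_0,X_1,X_2,X_3)=(A',B^T,A,B'^T)$, the correlator becomes
\begin{equation}
S(X)=\sum_{k=1}^{4}\Tr(X_{k-1}DX_kD)\;. \label{action}
\end{equation}
Reversing the signs of $A$ and $A'$ reverses that of $S$, so $\langle{\cal C}\rangle_{max}$ is the maximum of $S$. It exists by compactness, and a chain that attains it will be called {\it optimal}. The shift $k\to k+1$ leaves $S$ unchanged.

The observable $X_k$ enters $S$ only through the term $\Tr(X_kT_k)$, where
\begin{equation}
T_k=D(X_{k-1}+X_{k+1})D\;.
\end{equation}
For a Hermitian matrix $T$, write $|T|=\sqrt{T^2}$. Working in an eigenbasis of $T$, one sees that $\Tr(XT)\le\Tr|T|$ for every observable $X$. Equality holds exactly when $X$ acts as $\sgn T$ on the range of $T$. This is the observation behind the see-saw iteration of \cite{WW}. Every optimal chain therefore satisfies
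\begin{equation}
X_kT_k=T_kX_k=|T_k|\;. \label{stat}
\end{equation}
Moreover, let us replace $X_1,\dots,X_4$, one after the other, by $\sgn T_k$, with the convention $\sgn 0=1$. This does not lower $S$. Hence there is an optimal chain made of dichotomic observables.

\section{Deformation of the optimal Bell operators}\label{Deform}

Let $\Omega$ be the set of all observables that belong to some optimal chain.

\head{Proposition 1} {\it There is a continuous path in $\Omega$ joining an observable to its opposite. Consequently, for every orthogonal projector $P$ of odd rank, there are an optimal chain $X$ and a unit vector $e=Pe$ such that}
\begin{equation}
PX_2\,e=0\;. \label{kernel}
\end{equation}

The second statement follows from the first. The determinant of the compression of an observable to the range of $P$ is real and continuous. For odd rank it changes sign with the observable, so it vanishes somewhere along the path. A shift of the corresponding chain puts that observable in position $2$.

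To prove the first statement, we fix a dichotomic optimal chain $X$ and join $X_k$ to $X_{k+1}$ inside $\Omega$. Four such steps lead from $X_0$ to $X_4=-X_0$.

\head{Comment} For two spins $1/2$, maximizing the correlator amounts to finding a parallelogram of largest perimeter inscribed in an ellipse \cite{SSS}. These parallelograms form a continuous family, an instance of Poncelet's porism \cite{CZ}. Proposition 1 is a matrix counterpart of this fact. The method below, which exchanges the factors of a matrix polynomial, is borrowed from the work of Moser and Veselov on discrete integrable systems \cite{MV}.

\subsection{The link polynomials}

For dichotomic $X,Y$ and a positive definite matrix $H$, define
\begin{equation}
N[X,H,Y](z)=\frac{1+z}{2}\,H+\frac{1-z}{2}\,XHY\;.
\end{equation}
A polynomial of degree at most one is fixed by its values at $z=\pm1$. Thus $N[X,H,Y]$ is the only such polynomial with
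\begin{equation}
N(1)=H\;,\qquad X\,N(z)\,Y=N(-z)\;. \label{char}
\end{equation}
Set $N_k=N[X_{k-1},D,X_k]$, so that $N_{k+4}=N_k$. Differentiating at $z=1$, we get
\begin{equation}
S(X)=4\Tr\rho-2\sum_{k=1}^4\Tr\big(D\,N_k'(1)\big)\;. \label{SN}
\end{equation}
This formula holds for any dichotomic chain.

On the unit circle, $z=e^{2i\tau}$, one has $N_k=e^{i\tau}(\cos\tau\,D-i\sin\tau\,X_{k-1}DX_k)$. Therefore
\begin{align}
N_k^\dagger N_k&=\cos^2\!\tau\;\rho+\sin^2\!\tau\;X_k\rho X_k+i\sin\tau\cos\tau\,[X_k,DX_{k-1}D]\;,\nonumber\\
N_{k+1}N_{k+1}^\dagger&=\cos^2\!\tau\;\rho+\sin^2\!\tau\;X_k\rho X_k-i\sin\tau\cos\tau\,[X_k,DX_{k+1}D]\;.
\end{align}
By eq.\eqref{stat}, $X_k$ commutes with $T_k$, so the two expressions agree:
\begin{equation}
L_k(z)\equiv N_k^\dagger N_k=N_{k+1}N_{k+1}^\dagger\;,\qquad |z|=1\;. \label{lax}
\end{equation}
The matrix $L_k$ is a Laurent polynomial of degree at most one, positive semidefinite on the circle. From eqs.\eqref{char} and \eqref{lax},
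\begin{equation}
L_k(1)=\rho\;,\qquad X_kL_k(z)X_k=L_k(-z)\;,\qquad L_{k-1}N_k=N_kL_k\;. \label{Lprop}
\end{equation}

\subsection{A family of optimal chains}

A matrix polynomial is called {\it outer} if it is invertible for all $|z|<1$. We shall use the properties (F1)--(F3) listed in Appendix \ref{AppA}.

Let $t>0$ and $D_t=\sqrt{\rho+t}$. By (F1) and (F2), there is a unique outer polynomial $F_k$ of degree at most one such that
\begin{equation}
F_kF_k^\dagger=L_k+t\quad(|z|=1)\;,\qquad F_k(1)=D_t\;. \label{fact}
\end{equation}
It is invertible on the circle as well, and $F_{k+4}=F_k$. By eq.\eqref{Lprop}, $X_kF_k(-z)$ is another outer factor of $L_k+t$. Hence, by (F2),
\begin{equation}
X_kF_k(-z)=F_k(z)\,Y_k \label{Ydef}
\end{equation}
for a constant unitary matrix $Y_k=Y_k(t)$. Using this relation twice gives $Y_k^2=1$, and clearly $Y_{k+4}=-Y_k$. So $Y(t)$ is a dichotomic chain, and $F_k=N[X_k,D_t,Y_k]$ by eq.\eqref{char}.

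Let us show that $Y(t)$ is optimal. Put $F_k^*(z)=F_k(1/\bar z)^\dagger$. The last relation in \eqref{Lprop} gives $F_{k-1}F_{k-1}^*N_k=N_kF_kF_k^*$ on the circle, and thus as an identity of rational functions. We may then define
\begin{equation}
\tilde N_k=F_{k-1}^{-1}\,N_k\,F_k=F_{k-1}^*\,N_k\,(F_k^*)^{-1}\;. \label{Ntilde}
\end{equation}
The first form has no poles for $|z|\le1$. The second has no poles for $1\le|z|<\infty$, and it is $O(|z|)$ at infinity because $F_k(0)$ is invertible. Hence $\tilde N_k$ is a polynomial of degree at most one.

Since $D_t$ commutes with $D$, we have $\tilde N_k(1)=D$. Furthermore, by eq.\eqref{Ydef},
\begin{equation}
Y_{k-1}\tilde N_k(z)Y_k=F_{k-1}(-z)^{-1}\,X_{k-1}N_k(z)X_k\,F_k(-z)=\tilde N_k(-z)\;.
\end{equation}
It follows that $\tilde N_k=N[Y_{k-1},D,Y_k]$ is the link polynomial of the new chain. Differentiating the first form in \eqref{Ntilde} at $z=1$, we find
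\begin{equation}
\Tr\big(D\tilde N_k'(1)\big)=\Tr\big(DN_k'(1)\big)+\Tr\big(\rho D_t^{-1}F_k'(1)\big)-\Tr\big(\rho D_t^{-1}F_{k-1}'(1)\big)\;.
\end{equation}
The last two terms cancel in the sum over a period. By eq.\eqref{SN}, $S(Y(t))=S(X)$, so that $Y_k(t)\in\Omega$ for all $t>0$.

\subsection{The end points of the family}

We first construct what will be the limit of $Y_k(t)$ at $t=0$. For $0<\theta<1$, the matrix $T=D(X_k+\theta X_{k+2})D$ is invertible, because $X_k$ and $X_{k+2}$ are unitary. Let $W=\sgn T$. We claim that $N[X_k,D,W]$ is outer.

Suppose that it annihilates a vector $f\ne0$ at some $|z|<1$. Put $g=Wf$ and $\zeta=(1-z)/(1+z)$, so that $\re\zeta>0$. Then $X_kDf=-\zeta Dg$, and the equality $|T|g=Tf$ reads
\begin{equation}
D^{-1}|T|g+\zeta Dg=\theta X_{k+2}Df\;.
\end{equation}
Taking squared norms, with $\|Df\|=|\zeta|\,\|Dg\|$, gives
\begin{equation}
\big\|D^{-1}|T|g\big\|^2+2\re\zeta\;\langle g,|T|g\rangle+(1-\theta^2)|\zeta|^2\|Dg\|^2=0\;.
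\end{equation}
All three terms are positive, a contradiction. This proves the claim.

Let $W_k$ be a limit point of $W$ as $\theta\to1$. It is dichotomic, it satisfies $W_kT_{k+1}=|T_{k+1}|$, and $N[X_k,D,W_k]$ is outer by (F3). Replacing $X_{k+1}$ by any convex combination of $X_{k+1}$ and $W_k$ does not change $S$. Hence {\it the segment from $W_k$ to $X_{k+1}$ lies in $\Omega$}.

The chain in which $X_{k+1}$ is replaced by $W_k$ is dichotomic and optimal, and it has the same $X_{k-1}$ and $X_k$. Applying eq.\eqref{lax} to it, we see that $N[X_k,D,W_k]$ is the outer solution of eq.\eqref{fact} for $t=0$. We set $Y_k(0)=W_k$.

We can now check continuity. Let $t_j\to t\in[0,\infty)$, and let $Y$ be any limit point of $Y_k(t_j)$. By (F3), $N[X_k,D_t,Y]$ is an outer solution of eq.\eqref{fact}. By (F2) it equals $N[X_k,D_t,Y_k(t)]$, and evaluation at $z=-1$ gives $Y=Y_k(t)$. The dichotomic matrices form a compact set, so $Y_k(t)$ is continuous on $[0,\infty)$.

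For $t_j\to\infty$, we apply the same argument to $F_k/\sqrt{t_j}$. Now $N[X_k,1,Y]$ is an outer factor of the identity, equal to $1$ at $z=1$. It is therefore constant, and $Y=X_k$.

Thus $Y_k(t)$ joins $X_k$ to $W_k$ inside $\Omega$, and the segment continues from $W_k$ to $X_{k+1}$. This proves Proposition 1.

\section{A refinement of Tsirelson's bound}\label{Refine}

In this Section, $P$ is an orthogonal projector of rank $r$ on a finite dimensional space, $Q=1-P$, and $U,V$ are arbitrary observables. For $0\le x<1$ we set
\begin{equation}
\eta=\sqrt x\;,\qquad E=P+\eta Q\;,\qquad T_\pm=E(U\pm V)E\;,\qquad \Phi=\frac12\Tr P\big(|T_+|+|T_-|\big)\;.
\end{equation}

\head{Proposition 2} {\it One always has $\Phi\le\sqrt2\,r$. If there is a unit vector $e=Pe$ with $PVe=0$, then}
\begin{equation}
\Phi\le\sqrt2\,(r-1)+\frac{1+3x}{\sqrt{1+6x+x^2}}\;. \label{refined}
\end{equation}

A bar will denote the average over the two signs $\pm$. We also write
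\begin{equation}
\|f\|_E^2=\|Ef\|^2=x\|f\|^2+(1-x)\|Pf\|^2\;. \label{Enorm}
\end{equation}
For a unit vector $f=Pf$, the parallelogram law gives
\begin{equation}
\overline{\|T_\pm f\|^2}=\|Uf\|_E^2+\|Vf\|_E^2\le 2-(1-x)\big(2-\|PUf\|^2-\|PVf\|^2\big)\;. \label{par}
\end{equation}
Since $\langle f,|T_\pm|f\rangle\le\|T_\pm f\|$, each vector of an orthonormal basis of the range of $P$ contributes at most $\sqrt2$ to $\Phi$. This is the first statement.

For the second, we bound the contribution of $e$ and that of the other $r-1$ directions by completing squares. The discarded terms are kept, and are shown at the end to absorb all errors. Equality holds in \eqref{refined} for $r=1$, $U=\sigma_z$, $V=\sigma_x$, with $e$ an eigenvector of $\sigma_z$.

\subsection{Notation and first estimates}

We may assume $Q\ne0$, by adding a dimension on which $P$, $U$ and $V$ vanish. Let $P'=P-|e\rangle\langle e|$ and write
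\begin{equation}
Ve=b\,w\;,\qquad Vw=b\,e+v\;,\qquad Ue=a\,e+u+u'\;,\qquad s=b^2\;,\qquad \nu=\|v\|_E^2\;.
\end{equation}
Here $w=Qw$ is a unit vector, $0\le b\le1$, $v\perp e$, $a$ is real, $u=P'Ue$ and $u'=QUe$. Introduce the nonnegative defects
\begin{equation}
\delta_e=1-a^2-\|u\|^2\;,\qquad \delta_U=\Tr P'(1-UPU)\;,\qquad \delta_V=\Tr P'(1-VPV)\;.
\end{equation}
We have $1-UPU\ge UQU\ge0$, and likewise for $V$. Since the norm of a positive matrix is at most its trace,
\begin{equation}
\|u'\|^2\le\delta_e\;,\qquad \|P'UQ\|^2\le\delta_U\;,\qquad \|P'VQ\|^2\le\delta_V\;,\qquad \|u\|^2\le\delta_V+\|P'Vu\|^2\;. \label{def1}
\end{equation}
The last inequality uses $\|u\|\le1$ and $\langle e,Vu\rangle=b\langle w,u\rangle=0$. From eqs.\eqref{Enorm} and \eqref{def1},
\begin{equation}
\|Ue\|_E^2\le1-(1-x)\delta_e\;,\qquad \|PUw\|^2\le\delta_e+\delta_U\;,\qquad \nu\le\delta_V+x(1-s)\;. \label{def2}
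\end{equation}

We shall also need a lower bound on
\begin{equation}
J=\re\langle Ue,E^2V^2e\rangle=s\,a+b\re\langle u+u',E^2v\rangle\;.
\end{equation}
The change $U\to-U$ leaves $\Phi$ invariant, so we may assume $J\ge0$. Then, for any $\theta\in[0,1]$,
\begin{equation}
J\ge\theta|J|\ge\theta\Big(s|a|-b\sqrt{\nu(1-a^2)}\Big)\ge s\Big(\theta|a|-\frac{\theta^2}{4}(1-a^2)\Big)-\nu\;.
\end{equation}
The choice $\theta=2|a|/(1+|a|)$ yields
\begin{equation}
J\ge s\,a^2-\nu=s-s\big(\delta_e+\|u\|^2\big)-\nu\;. \label{Jb}
\end{equation}

\subsection{Completing the squares}

Consider first the directions orthogonal to $e$. Define $R_1\ge0$ by $R_1^2=\overline{\Tr P'(|T_\pm|-\sqrt2)^2}$. Expanding the square and summing eq.\eqref{par} over an orthonormal basis of the range of $P'$, we obtain
\begin{equation}
\overline{\Tr P'|T_\pm|}\le\sqrt2\,(r-1)-\frac{R_1^2+(1-x)(\delta_U+\delta_V)}{2\sqrt2}\;. \label{perp}
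\end{equation}

For the direction $e$, introduce the numbers
\begin{equation}
\gamma=\sqrt{(1+x)^2+4xs}\;,\qquad \kappa=1+x+2s\;,\qquad K=\frac{x}{2(1+s)\gamma^3}\;,\qquad \ell(s)=\frac{1+x+2xs}{\gamma}\;. \label{numbers}
\end{equation}
The last term of eq.\eqref{refined} is $\ell(1)$. Define the vectors
\begin{align}
\xi_\pm&=|T_\pm|\,e-\frac{(1+x+2xs)\,e\pm\eta b(1-x)\,w}{\gamma}\;,\nonumber\\
\chi_\pm&=|T_\pm|\,f_\pm-\eta(1+s)\gamma\,e\;,\qquad\qquad f_\pm=\eta\kappa\,e\mp b(1-x)\,w\;.
\end{align}
They are chosen so that $\xi_\pm=\chi_\pm=0$ when $U=\sigma_z$ and $V=b\,\sigma_x$ in the basis $(e,w)$. We expand their squared norms, using
\begin{equation}
(1+x+2xs)+x\kappa=\gamma^2\;,\qquad (1+x+2xs)^2+xs(1-x)^2=(1+xs)\gamma^2\;.
\end{equation}
The terms in $\re\langle w,|T_\pm|e\rangle$ cancel, and we are left with the identity
\begin{equation}
\langle e,|T_\pm|e\rangle+\frac{\|\xi_\pm\|^2}{2\gamma}+\frac{\|\chi_\pm\|^2}{2(1+s)\gamma^3}
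=\frac{\|T_\pm e\|^2+1+x+2xs}{2\gamma}+\frac{\|T_\pm f_\pm\|^2}{2(1+s)\gamma^3}\;. \label{sos}
\end{equation}
The right-hand side no longer contains $|T_\pm|$. Its averages are
\begin{equation}
\overline{\|T_\pm e\|^2}=\|Ue\|_E^2+xs\le1+xs-(1-x)\delta_e\;,\qquad \overline{\|T_\pm f_\pm\|^2}=x\,(I_1+sI_2)\;, \label{avg}
\end{equation}
where
\begin{equation}
I_1=\|\kappa\,Ue-(1-x)V^2e\|_E^2\;,\qquad I_2=\|\kappa\,w-(1-x)Uw\|_E^2\;.
\end{equation}
Notice that $\kappa-(1-x)s=(1+x)(1+s)$ and $\kappa+1-x=2(1+s)$. Equations \eqref{Enorm}, \eqref{def2} and \eqref{Jb} then give
\begin{align}
I_1&=\kappa^2\|Ue\|_E^2-2\kappa(1-x)J+(1-x)^2s(s+\nu)\nonumber\\
&\le(1+x)^2(1+s)^2+(1-x)\Big[(2\kappa s-\kappa^2)\,\delta_e+2\kappa s\|u\|^2+(2\kappa+s)\,\nu\Big]\;,\\
I_2&\le4x(1+s)^2+(1-x)(\delta_e+\delta_U)\;.
\end{align}
In $I_1+sI_2$ the constant terms add up to $(1+s)^2\gamma^2$. The coefficient of $(1-x)\delta_e$ is $s-\kappa(1+x)\le0$, so that term may be dropped.

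Define $R_2\ge0$ by $R_2^2=\overline{\|\xi_\pm\|^2}$. We average eq.\eqref{sos}, discard $\|\chi_\pm\|^2$ and add eq.\eqref{perp}. The result is
\begin{align}
\Phi\le{}&\sqrt2\,(r-1)+\ell(s)-\frac{R_1^2+(1-x)(\delta_U+\delta_V)}{2\sqrt2}-\frac{R_2^2+(1-x)\delta_e}{2\gamma}\nonumber\\
&+K(1-x)\Big[2\kappa s\|u\|^2+(2\kappa+s)\,\nu+s\,\delta_U\Big]\;. \label{almost}
\end{align}

\subsection{Control of the remainder}

It remains to bound $\|u\|$. For this we compare the squares of $T_+$ and $T_-$:
\begin{equation}
\frac12P'(T_+^2-T_-^2)\,e=P'(UE^2V+VE^2U)\,e=P'Vu+xb\,P'Uw+x\,P'Vu'\;. \label{odd}
\end{equation}
On the other hand, $P'|T_\pm|e=P'\xi_\pm$, so that
\begin{equation}
P'T_\pm^2e=P'\big(|T_\pm|-\sqrt2\big)\,|T_\pm|e+\sqrt2\,P'\xi_\pm\;.
\end{equation}
By eq.\eqref{avg}, $\overline{\|T_\pm e\|^2}\le1+x\le\gamma$. The Cauchy-Schwarz inequality then bounds the norm of \eqref{odd} by $\sqrt\gamma\,R_1+\sqrt2\,R_2$. With eq.\eqref{def1},
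\begin{equation}
\|P'Vu\|\le\sqrt\gamma\,R_1+\sqrt2\,R_2+x\sqrt{\delta_U}+x\sqrt{\delta_e}\;.
\end{equation}
A second use of the Cauchy-Schwarz inequality gives
\begin{equation}
(1-x)\|P'Vu\|^2\le\big[7(1-x)\gamma+2x^2\gamma+4x^2\big]\,\Sigma\;,\qquad
\Sigma=\frac{R_1^2}{3}+\frac{(1-x)\delta_U}{4}+\frac{R_2^2+(1-x)\delta_e}{2\gamma}\;. \label{CS}
\end{equation}
In Appendix \ref{AppB} we prove that, for all $x,s\in[0,1]$,
\begin{align}
&Ks\le\tfrac1{32}\;,\qquad 2K\kappa(1+s)\le\tfrac14\;, \label{el1}\\
&K(2\kappa+s)\,x(1-s)\le\ell(1)-\ell(s)\;, \label{el2}\\
&2K\kappa s\,\big[7(1-x)\gamma+2x^2\gamma+4x^2\big]\le1\;. \label{el3}
\end{align}
Insert the bounds on $\|u\|^2$ and $\nu$ from eqs.\eqref{def1} and \eqref{def2} into the second line of eq.\eqref{almost}. By eqs.\eqref{CS}--\eqref{el3}, that line is at most
\begin{equation}
\Sigma+\ell(1)-\ell(s)+(1-x)\Big(\frac{9}{32}\,\delta_V+\frac1{32}\,\delta_U\Big)\;.
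\end{equation}
Therefore
\begin{equation}
\Phi\le\sqrt2\,(r-1)+\ell(1)-\Big(\frac1{2\sqrt2}-\frac13\Big)R_1^2-\Big(\frac1{2\sqrt2}-\frac9{32}\Big)(1-x)(\delta_U+\delta_V)\;.
\end{equation}
Both numerical coefficients in parentheses are positive, and Proposition 2 follows.

\section{Optimality of the pairing mechanism}\label{Proof}

We can now prove the Theorem. The idea is to cut the Schmidt weights at a level $\mu$ and to follow the maximum as the level is raised. For $0\le\mu\le p_1$, let
\begin{equation}
p_i(\mu)=\min(p_i,\mu)\;.
\end{equation}
Denote by $D(\mu)$ and $S_\mu$ the corresponding matrix and correlator, and let $m(\mu)=\max_XS_\mu(X)$.

The correlator $S_\mu(X)$ is a combination, with uniformly bounded coefficients, of the Lipschitz functions $\sqrt{p_i(\mu)p_j(\mu)}$. Hence $m$ is Lipschitz, with $m(0)=0$. In particular, it is differentiable almost everywhere and is the integral of its derivative.

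Take a point $0<\mu<p_1$, different from all the $p_i$, at which $m$ is differentiable. Let $r$ be defined by $p_r>\mu>p_{r+1}$, let $P$ project on the first $r$ basis vectors, and put $x=p_{r+1}/\mu$.

Let $X$ be {\it any} chain that is optimal at this level. The function $\mu'\mapsto m(\mu')-S_{\mu'}(X)$ is nonnegative and vanishes at $\mu$, so its derivative vanishes there. We have $S_\mu=\Tr(X_1T_1)+\Tr(X_3T_3)$ and $dD/d\mu=PD/(2\mu)$. With eq.\eqref{stat}, this gives
\begin{equation}
m'(\mu)=\frac1{2\mu}\sum_{k=1,3}\Tr X_k\big(PT_k+T_kP\big)=\frac1\mu\Tr P\big(|T_1|+|T_3|\big)\;. \label{deriv}
\end{equation}

To bring this to the form of Section \ref{Refine}, write $D(\mu)=\sqrt\mu\,EG$. Here $G$ is diagonal, with entries $1$ for $i\le r$ and $\sqrt{p_i/p_{r+1}}\le1$ for $r<i\le d$. Then $U=GX_0G$ and $V=GX_2G$ are observables, and $T_1=\mu T_+$, $T_3=-\mu T_-$. Thus $m'(\mu)=2\Phi$.

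If $r$ is even, we use the first bound of Proposition 2. If $r$ is odd, Proposition 1 lets us choose the optimal chain so that $PX_2e=0$. Then $PVe=0$, and eq.\eqref{refined} applies. Altogether,
\begin{equation}
m'(\mu)\le
\begin{cases}
2\sqrt2\,r\;, & r\ {\rm even}\;,\\[2mm]
2\sqrt2\,(r-1)+\dfrac{2(\mu+3p_{r+1})}{\sqrt{\mu^2+6\mu\,p_{r+1}+p_{r+1}^2}}\;, & r\ {\rm odd}\;.
\end{cases} \label{slope}
\end{equation}
The right-hand side is exactly $d{\cal B}(p(\mu))/d\mu$. Indeed, in eq.\eqref{main} each pair $(\mu,\mu)$ contributes $4\sqrt2\,\mu$. For odd $r$, the pair $(\mu,p_{r+1})$ contributes $2\sqrt{\mu^2+6\mu\,p_{r+1}+p_{r+1}^2}$. The other pairs do not depend on $\mu$. Integrating from $0$ to $p_1$, we conclude that
\begin{equation}
\langle{\cal C}\rangle_{max}=m(p_1)\le{\cal B}(p)\;.
\end{equation}

Finally, let the Schmidt rank be infinite, and let $|\psi_n\rangle$ be the sum of the first $n$ terms of eq.\eqref{schmidt}. For any choice of observables, the finite case gives $|\langle\psi_n|{\cal C}|\psi_n\rangle|\le{\cal B}(p_1,\dots,p_n)\le{\cal B}(p)$. Since ${\cal C}$ is bounded and $|\psi_n\rangle\to|\psi\rangle$, the same bound holds for $|\psi\rangle$. Together with the construction of Section \ref{Pair}, this proves the Theorem.

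\head{Comment} The Theorem implies a state-dependent form of Tsirelson's bound. Let $g_n$ be the $n$-th square root in eq.\eqref{main}. The plane vector $(g_n,\,p_{2n-1}-p_{2n})$ has length $\sqrt2\,(p_{2n-1}+p_{2n})$. For a normalized state, the triangle inequality gives
\begin{equation}
\langle{\cal C}\rangle_{max}\le2\sqrt{2-\Delta^2}\;,\qquad \Delta=p_1-p_2+p_3-p_4+\dots\;, \label{alt}
\end{equation}
with equality exactly when $p_{2n}/p_{2n-1}$ is the same for all nonzero pairs. This makes quantitative the known fact \cite{PR} that $2\sqrt2$ is reached only when the Schmidt coefficients are equal in pairs.

\section{Spin $1$ and higher spins}\label{Spin}

For an arbitrary pure state of two spins $1$, eq.\eqref{main} reads
\begin{equation}
\langle{\cal C}\rangle_{max}=2\sqrt{(p_1+p_2)^2+4p_1p_2}+2p_3\;.
\end{equation}
Take, for instance, Schmidt coefficients in the ratio $3:2:1$. The bounds of \cite{LD}, converted from the Clauser-Horne normalization, place the maximum between $2.670$ and $2.785$. Its exact value is $(1+\sqrt{313})/7\simeq2.670$.

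For the spin $j$ singlet, all $2j+1$ weights are equal. We find $2\sqrt2$ for half-integer $j$, and $2(1+2\sqrt2\,j)/(2j+1)$ for integer $j$. These are the values obtained with paired operators in \cite{GP,GRS}.

\section{Squeezed states}\label{Squeezed}

The two-mode squeezed state
\begin{equation}
|\lambda\rangle=\sqrt{1-\lambda^2}\,\sum_{n\ge0}\lambda^n\,|n\rangle_A\otimes|n\rangle_B\;,\qquad0<\lambda<1\;,
\end{equation}
has weights $p_{n+1}=(1-\lambda^2)\lambda^{2n}$. The series \eqref{main} is geometric, and
\begin{equation}
\langle{\cal C}\rangle_{max}=\frac{2\sqrt{1+6\lambda^2+\lambda^4}}{1+\lambda^2}\;. \label{sq}
\end{equation}
The operators used in \cite{GRS} give $4\sqrt2\,\lambda/(1+\lambda^2)$, which exceeds $2$ only for $\lambda>\sqrt2-1$. Expression \eqref{sq} is strictly larger, and it exceeds $2$ for every $\lambda$. It is the value reached in \cite{Chen}. The Theorem removes the restriction to spin algebras made in \cite{Gour}: at any squeezing, no two-outcome measurements give more.

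\section{Several copies of a spin $1/2$ pair}\label{Copies}

Let Alice and Bob measure collectively $N$ copies of $\sqrt p\,|{+}{+}\rangle+\sqrt q\,|{-}{-}\rangle$, with $p\ge q>0$ and $p+q=1$. The Schmidt weights are $p^{N-n}q^n$, with multiplicity $\binom Nn$.

A pair straddles the levels $n$ and $n+1$ exactly when $\sum_{i\le n}\binom Ni$ is odd, that is, when $\binom{N-1}{n}$ is odd. Such a pair has total weight $p^{N-1-n}q^n$ and contributes $2\sqrt{1+4pq}$ per unit weight. Every other pair contributes $2\sqrt2$ per unit weight.

Write $N-1=\sum_{i\in I}2^i$ in binary form. By Lucas' theorem, $\binom{N-1}{n}$ is odd exactly when $n$ is a sum of some of these powers of two. Hence
\begin{equation}
\langle{\cal C}\rangle_{max}=2\sqrt2-2\Big(\sqrt2-\sqrt{1+4pq}\Big)\prod_{i\in I}\Big(p^{2^i}+q^{2^i}\Big)\;. \label{copies}
\end{equation}
This is a product form of the lower bound found in \cite{LD}, which is now seen to be exact. The factor with $i=0$ equals one. Therefore $2n$ copies never give a larger violation than $2n-1$ copies, whatever the collective measurements. In particular, a second copy is of no help.

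\section{Conclusion}

We have shown that the maximal Bell-CHSH violation of any pure bipartite state is given by eq.\eqref{main}. The pairing mechanism, applied to the ordered Schmidt basis with one angle for each pair, is thus optimal among all measurements. This settles the conjecture of Liang and Doherty and extends it to infinite dimension.

The proof uses the purity of the state through eq.\eqref{action}, and it does not determine the maximum for mixed states. The argument of Section \ref{Deform} does not depend on the length of the chain. It may therefore be useful for chained Bell inequalities, for which an analogue of Proposition 2 remains to be found.

\appendix

\section{Outer factors of matrix polynomials}\label{AppA}

We collect here the three facts used in Section \ref{Deform}. All matrices are square.

\begin{itemize}
\item[(F1)] {\it If $L(z)=L_{-}z^{-1}+L_0+L_{+}z$ is positive definite for $|z|=1$, there is an outer polynomial $F$ of degree at most one with $FF^\dagger=L$ on the circle.}

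This is the degree one case of the matrix Fej\'er-Riesz theorem. An elementary proof is given in \cite{Eph}.

\item[(F2)] {\it If $F$ and $\tilde F$ are outer polynomials with $FF^\dagger=\tilde F\tilde F^\dagger$ on the circle, then $F^{-1}\tilde F$ is a constant unitary matrix.}

The rational function $R=F^{-1}\tilde F$ is holomorphic in the disc. It is unitary at all but finitely many points of the circle, so it has no poles there. By the maximum principle, $\|R(z)\|\le1$ in the disc, and the same holds for $R^{-1}$. Hence $R(z)$ is unitary throughout the disc. Then $R^\dagger=R^{-1}$ is both holomorphic and antiholomorphic, so it is constant.

\item[(F3)] {\it A limit of outer polynomials of degree at most one is outer, provided that it is invertible at $z=1$.}

This is Hurwitz's theorem applied to the determinants, whose limit does not vanish identically.
\end{itemize}

\section{The elementary inequalities}\label{AppB}

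Let us prove eqs.\eqref{el1}--\eqref{el3}, with the notation \eqref{numbers} and $x,s\in[0,1]$. We shall use
\begin{equation}
1+x\le\gamma\le\sqrt2\,(1+x)\;,\qquad \gamma^2\ge4x(1+s)\;,\qquad 2x\kappa=\gamma^2-1+x^2\;. \label{basic}
\end{equation}

For eq.\eqref{el1}, the second relation in \eqref{basic} and $\gamma\ge1$ give $Ks\le s/[8(1+s)^2]\le1/32$. Since $x\le\gamma-1$, the third relation gives $x\kappa\le\gamma(\gamma-1)$. Thus
\begin{equation}
2K\kappa(1+s)=\frac{x\kappa}{\gamma^3}\le\frac{\gamma-1}{\gamma^2}\le\frac14\;.
\end{equation}

For eq.\eqref{el2}, differentiation gives $\ell'(s)=2x^2\kappa/\gamma^3$. The ratio $\kappa/\gamma^2$ is nondecreasing in $s$, its derivative being $2(1-x^2)/\gamma^4$. By eq.\eqref{basic}, $\gamma$ changes at most by a factor $\sqrt2$ as $s$ varies. So, for all $s'\in[s,1]$,
\begin{equation}
\ell'(s')\ge\frac{x^2\kappa}{\gamma^3}=2K\kappa(1+s)\,x\ge K(2\kappa+s)\,x\;,
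\end{equation}
where $\kappa$, $\gamma$ and $K$ are evaluated at $s$. Integration over $s'$ gives the claim.

For eq.\eqref{el3}, both $\kappa/(1+s)$ and $s/\gamma^2$ are nondecreasing in $s$. Hence
\begin{equation}
2K\kappa s\,\gamma=\frac{\kappa}{1+s}\;\frac{xs}{\gamma^2}\le\frac{x(3+x)}{2(1+6x+x^2)}\;.
\end{equation}
Moreover, since $\gamma\ge1+x$,
\begin{equation}
7(1-x)+2x^2+\frac{4x^2}{\gamma}\le\frac{7-x^2+2x^3}{1+x}\;.
\end{equation}
The product of the two right-hand sides is at most one, because
\begin{equation}
2(1+x)(1+6x+x^2)-x(3+x)(7-x^2+2x^3)=(1-x)\big(2-5x+2x^2+7x^3+2x^4\big)
\end{equation}
is nonnegative. Indeed, the arithmetic-geometric mean inequality gives $1+1+7x^3\ge3\cdot7^{1/3}x\ge5x$.

\end{document}
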